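\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\sha}{\mathcal A}
\newcommand{\shb}{\mathcal B}
\newcommand{\shc}{\mathcal C}
\newcommand{\shi}{\mathcal I}
\newcommand{\shj}{\mathcal J}
\newcommand{\shk}{\mathcal K}
\newcommand{\shl}{\mathcal L}
\newcommand{\shm}{\mathcal M}
\newcommand{\sho}{\mathcal O}
\newcommand{\shp}{\mathcal P}
\newcommand{\shq}{\mathcal Q}
\newcommand{\stka}{\mathsf A}
\newcommand{\stkb}{\mathsf B}
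\newcommand{\stkc}{\mathsf C}
\newcommand{\stkm}{\mathsf M}
\newcommand{\stkw}{\mathsf W}
\newcommand{\stkMod}{\mathsf{Mod}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\shHom}{\mathcal{H}om}
\newcommand{\shEnd}{\mathcal{E}nd}
\newcommand{\shExt}{\mathcal{E}xt}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}

\title{Morita rigidity of quantized Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex Poisson manifold is quantized by an algebroid over $\C[[\hbar]]$, whose modules are usually studied after inverting $\hbar$. This creates projective modules of rank one which are not locally free.

We prove that it creates no new Morita equivalences, however degenerate the Poisson structure is. The category of modules over a localized algebroid determines both the complex manifold $X$ and the algebroid, and a Morita class consists of an algebroid over $\C[[\hbar]]$ and a class in $H^2(X;\Z)$. Derived Morita equivalence over $X$ gives the same classes.

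These results follow from a noncommutative form of the factoriality of regular local rings: a reflexive bimodule of rank one is locally free.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Since the work of Kashiwara~\cite{Kas96} and Kontsevich~\cite{Kon01}, quantizations of complex manifolds are understood as algebroids, that is, linear stacks locally given by sheaves of algebras (see \cite{PS04,BGNT07,CH11,KS12,Yek15}). This paper deals with their classification up to Morita equivalence.

Let us state the problem. A DQ-algebra on a complex manifold $X$ is a sheaf of $\C[[\hbar]]$-algebras $\sha$ locally isomorphic to $\sho_X[[\hbar]]$ with a star product. It induces a Poisson structure on $X$. For many purposes, such as the theory of holonomic modules, the relevant ring is $\sha^\loc=\sha[\hbar^{-1}]$, an algebra over the field $\kk=\C((\hbar))$. We call \emph{localized algebroid} a $\kk$-algebroid locally given by such rings.

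The stalks of $\sha$ are local rings, so that Morita equivalent DQ-algebroids are equivalent. This argument is lost once $\hbar$ is inverted. Already for the Moyal product on $\C^2$, the ring $\sha^\loc$ has projective modules of rank one which are not locally free (Example~\ref{ex:nonfree}). One has to decide whether such modules can induce equivalences between different quantizations, or be used to patch categories of modules in new ways.

We show that they cannot. In Section~\ref{se:class} we prove the following, with no assumption on the Poisson structure.
\begin{itemize}
\item[(i)] Let $\stka$ and $\stkb$ be localized algebroids on complex manifolds $X$ and $Y$. Every $\kk$-linear equivalence between their categories of modules comes from a biholomorphism $h\colon X\to Y$ and an equivalence $h^{-1}\stkb\approx\stka$.
\item[(ii)] A $\kk$-linear stack which is locally a stack of modules over some $\sha^\loc$ is the stack of modules over a localized algebroid, unique up to equivalence.
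\item[(iii)] Morita classes of localized algebroids on $X$ correspond bijectively to pairs formed by an equivalence class of DQ-algebroids and an element of $H^2(X;\Z)$. For the twisted forms of the canonical quantization of a symplectic manifold, they form the set $H^2(X;\kk^\times)$.
\item[(iv)] Two localized algebroids on $X$ related by a two-sided tilting complex are equivalent, although the complex need not be the shift of an invertible bimodule.
\end{itemize}
Statements (i), (ii) and the first part of (iii) are proved for a wider class of algebras, which includes the convergent WKB operators of~\cite{PS04}.

All of this rests on a local result, Theorem~\ref{thm:main}: a reflexive $\sha^\loc$-module of rank one is locally free as soon as a second quantization acts on it from the right. The idea is that this action lifts all endomorphisms of the reduction of a lattice $\shl$ modulo $\hbar$. Then $\Ext^1(\shl,\shl)$ has no $\hbar$-torsion, and this forbids singularities in codimension two. The use of $\Ext^1(\shl,\shl)$ goes back to Auslander and Goldman~\cite{AG60} in commutative algebra. Singularities of higher codimension are removed by lifting sections, as in~\cite[Exp.~XI]{SGA2}.

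\smallskip
Section~\ref{se:alg} recalls the Morita theory of algebroids. Section~\ref{se:hbar} introduces our class of algebras and studies their morphisms. Section~\ref{se:bimod} contains the local theorem, and Section~\ref{se:class} the classification results. Appendix~\ref{se:coc} records the cocycle formulas we use.

\smallskip
The closest earlier result concerns contact manifolds. D'Agnolo and Polesello~\cite{DP15} classified microdifferential algebroids up to Morita equivalence, using a theorem of Kashiwara on invertible bimodules which is proved in their paper. There too, one extends a generator across the locus where a module fails to be free. That proof uses that automorphisms are locally conjugations and that the center consists of the constants, in order to single out a local system of generators. Neither property holds for general Poisson structures. On symplectic manifolds, quantization algebroids with an anti-involution were classified up to equivalence in~\cite{Pol08}. Before inverting $\hbar$, algebroids are classified in terms of Maurer--Cartan elements in \cite{BGNT07,CH11,Yek15}, and star products on real manifolds are classified up to Morita equivalence in~\cite{BDW12}.

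\subsection*{Convention}
Manifolds are Hausdorff and paracompact. Modules are left modules unless we say otherwise, and the base ring acts centrally on bimodules. We denote by $\Mod(\cdot)$ the category of all modules and by $\stkMod(\cdot)$ the corresponding stack.

\section{Algebroids and Morita theory}\label{se:alg}

The material of this section is known. We refer to \cite[\S19.5]{KS06}, \cite[\S2.1]{KS12} and \cite[\S\S2--3]{DP15}.

Let $X$ be a Hausdorff space and $R$ a commutative ring.

\subsection{Algebroids}\label{ss:alg}
An $R$-algebroid $\stka$ is an $R$-linear stack which locally has objects, any two of them being locally isomorphic. An $\stka$-module is an $R$-linear functor $\stka\to\stkMod(R_X)$. An object $\alpha$ on an open subset $U$ identifies $\stka|_U$-modules with modules over the sheaf of algebras $\shEnd(\alpha)$. Local notions, such as coherence or local freeness, are defined in this way. The Yoneda functor identifies $\stka^\op$ with the stack of locally free $\stka$-modules of rank one.

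Choosing $\alpha$ near a point $x$, one defines the stalk $\shm_x$ of a module $\shm$. The stalk functor is exact, and its right adjoint is the skyscraper functor $i_{x*}$. We set
\[
s(\shm)=\{x\in X\colon \shm_x\neq0\}.
\]
This subset need not be closed. For $U$ open, extension by zero identifies $\Mod(\stka|_U)$ with the full subcategory of $\Mod(\stka)$ defined by $s(\shm)\subset U$. Restriction to $U$ then sends $\shm$ to its largest submodule $\shm_U$ in this subcategory.

\subsection{Invertible bimodules}
An $(\stka,\stkb)$-bimodule $\shp$ is invertible if there is a $(\stkb,\stka)$-bimodule $\shq$ with $\shp\otimes_\stkb\shq\simeq\stka$ and $\shq\otimes_\stka\shp\simeq\stkb$ as bimodules.

\begin{proposition}[{\cite[\S19.5]{KS06}, \cite[\S3.3]{DP15}}]\label{pr:morita}
Let $\stka$ and $\stkb$ be $R$-algebroids on $X$.
\begin{itemize}
\item[(i)] Every $R$-linear equivalence $\stkMod(\stkb)\to\stkMod(\stka)$ is isomorphic to $\shp\otimes_\stkb(\cdot)$ for an invertible bimodule $\shp$.
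\item[(ii)] An invertible bimodule $\shp$ is locally a direct summand of a free $\stka$-module of finite rank, and the right action locally gives an isomorphism $\stkb^\op\isoto\shEnd_\stka(\shp)$.
\item[(iii)] If a bimodule $\shp$ is locally free of rank one over $\stka$, and locally $\stkb^\op\isoto\shEnd_\stka(\shp)$, then $\shp$ is the invertible bimodule associated with an equivalence $\stkb\approx\stka$.
\end{itemize}
\end{proposition}

\section{Quantization algebras}\label{se:hbar}

Let $\kk_0$ be a discrete valuation ring containing $\C$, with uniformizer $\hbar$ and residue field $\C$, and set $\kk=\kk_0[\hbar^{-1}]$. For a $\kk_0$-module $\shm$, or a sheaf of such, write
\[
\overline\shm=\shm/\hbar\shm,\qquad \shm^\loc=\kk\otimes_{\kk_0}\shm .
\]
Let $X$ be a complex manifold, with structure sheaf $\sho$.

\subsection{$\hbar$-algebras}
A sheaf of rings is Noetherian if it is coherent, its stalks are Noetherian, and on any open subset every sum of coherent ideals is coherent. Increasing sequences of coherent submodules of a coherent module are then locally stationary (see \cite[\S1.1]{KS12}).

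\begin{definition}\label{def:hbar}
An \emph{$\hbar$-algebra} on $X$ is a sheaf of $\kk_0$-algebras $\sha$ such that
\begin{itemize}
\item[(a)] $\sha$ has no $\hbar$-torsion, and $\overline\sha\simeq\sho$ as $\C$-algebras;
\item[(b)] $\sha$ is left and right Noetherian;
\item[(c)] for $x\in X$, every element of $1+\hbar\sha_x$ is invertible and has a square root in $1+\hbar\sha_x$.
\end{itemize}
We say that $\sha$ is \emph{complete} if $\sha\isoto\varprojlim_n\sha/\hbar^n\sha$.
\end{definition}

\begin{example}
(i) DQ-algebras are complete $\hbar$-algebras over $\kk_0=\C[[\hbar]]$. Condition (b) is \cite[Theorem~1.2.5]{KS12}, and (c) follows from the binomial series.

(ii) WKB operators of order at most zero form an $\hbar$-algebra over the ring of series $\sum_{j\geq0} c_j\hbar^j$ with $|c_j|\leq C^{j+1}j!$ for some $C$ (see \cite{PS04,KS08}). Here the geometric and binomial series converge by the estimates of~\cite{BK67}.
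\end{example}

Let $\sha$ be an $\hbar$-algebra. By (c), $\hbar$ lies in the Jacobson radical of $\sha_x$. Hence $\sha_x$ is local, and Nakayama's lemma applies. The ideal $I=\bigcap_n\hbar^n\sha_x$ satisfies $I=\hbar I$, so that $I=0$. For $0\neq a\in\sha^\loc_x$ we may thus set
\[
v(a)=\max\{n\in\Z\colon a\in\hbar^n\sha_x\},
\]
and we put $v(0)=+\infty$. As $\sho_x$ is a domain, $v(ab)=v(a)+v(b)$. Therefore $\sha_x^\loc$ is a Noetherian domain, and
\begin{equation}\label{eq:units}
(\sha^\loc)^\times=\hbar^{\Z}\times\sha^\times
\end{equation}
as sheaves of groups.

\subsection{Morphisms}
We shall have to compare two complex structures on the same topological space. Let $X'$ be a complex manifold with the same underlying space as $X$, and with structure sheaf $\sho'$. Let $\shb$ be an $\hbar$-algebra on $X'$.

\begin{lemma}\label{le:O}
If $g\colon\sho'\to\sho$ is a morphism of sheaves of $\C$-algebras, then $X'=X$ and $g$ is the identity.
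\end{lemma}

\begin{proof}
Let $u$ be a section of $\sho'$ near $x$. If $c\neq u(x)$, then $u-c$ is invertible at $x$, and so is $g(u)-c$. Hence $g(u)(x)=u(x)$. Thus $g(u)=u$ as functions, and the identity map $X\to X'$ is holomorphic. A holomorphic homeomorphism of complex manifolds is biholomorphic.
\end{proof}

The next lemma uses the classical way of recognizing a Henselian valuation by extraction of roots. No continuity is assumed.

\begin{lemma}\label{le:bounded}
Any morphism of sheaves of $\kk$-algebras $f\colon\shb^\loc\to\sha^\loc$ sends $\shb$ into $\sha$, and induces the identity modulo $\hbar$. If $\shb$ is complete, $f$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $b\in\shb_x$. By (c), the unit $1+\hbar b$ has a root of order $2^n$ for every $n$. The integer $v(f(1+\hbar b))$ is then divisible by every $2^n$, and so vanishes. This gives $v(f(b))\geq-1$. The same bound for $b^2$ shows that $v(f(b))\geq0$. Thus $f(\shb)\subset\sha$, and Lemma~\ref{le:O} applies to the reduction of $f$.

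By induction, $f$ gives isomorphisms $\shb/\hbar^n\shb\isoto\sha/\hbar^n\sha$. If $\shb$ is complete, the composite $\shb\to\sha\to\varprojlim_n\sha/\hbar^n\sha$ is an isomorphism. The second arrow being injective, the first is an isomorphism.
\end{proof}

In particular, $\sha$ is determined by the $\kk$-algebra $\sha^\loc$.

\subsection{Lattices}

\begin{lemma}\label{le:lift}
Set $R=\sha_x$, with maximal ideal $\mathfrak m$. Let $M$ be a finitely generated $R$-module without $\hbar$-torsion.
\begin{itemize}
\item[(i)] If $\overline M$ is free over $\sho_x$, then $M$ is free.
\item[(ii)] If $\overline M$ has projective dimension at most one, there is an exact sequence $0\to R^m\to R^g\to M\to0$ in which the image of $R^m$ lies in $\mathfrak mR^g$.
\end{itemize}
\end{lemma}

\begin{proof}
A basis of $M/\mathfrak mM$ gives an exact sequence $0\to N\to R^g\to M\to0$ with $N\subset\mathfrak mR^g$. It remains exact modulo $\hbar$, since $M$ has no $\hbar$-torsion. In case (i) we get $\overline N=0$, hence $N=0$. In case (ii) $\overline N$ is free, and (i) applies to $N$.
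\end{proof}

Let $\shp$ be a coherent $\sha^\loc$-module. A \emph{lattice} of $\shp$ is a coherent $\sha$-submodule $\shl$ with $\shl^\loc=\shp$. Lattices exist locally: present $\shp$ by a matrix with entries in $\sha$, and divide its cokernel over $\sha$ by the $\hbar$-torsion, which is coherent by (b). The sheaf $\overline\shl$ is locally free outside a nowhere dense analytic subset. By Lemma~\ref{le:lift}, the same holds for $\shl$ and $\shp$. Hence $\shp$ has a well-defined \emph{rank} on each connected component of $X$, equal to that of $\overline\shl$.

\begin{lemma}\label{le:closed}
Let $\shl$ be a lattice of $\shp$ such that $\overline\shl$ is torsion-free over $\sho$. A section of $\shp$ which lies in $\shl$ on a dense open subset is a section of $\shl$.
\end{lemma}

\begin{proof}
Let $u$ be such a section. Locally $\hbar^nu\in\shl$ for some $n\geq0$. If $n>0$, the class of $\hbar^nu$ in $\overline\shl$ vanishes on a dense open subset. It is then zero, so that $\hbar^{n-1}u\in\shl$.
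\end{proof}

The following is the counterpart of a well-known ideal of the Weyl algebra.

\begin{example}\label{ex:nonfree}
Let $\sha$ be the Moyal algebra on $\C^2$, with $[\xi,x]=\hbar$, and set $\shl=\sha^2/\sha\cdot(x,\xi)$. This module has no $\hbar$-torsion, and $\overline\shl$ is isomorphic to the ideal of the origin. The map $(a,b)\mapsto\hbar^{-1}(bx-a\xi)$ sends $(x,\xi)$ to $1$, so that $\shl^\loc\oplus\sha^\loc$ is free.

Suppose $\shl^\loc$ had a free generator $e$ on a ball around the origin. By~\eqref{eq:units}, on the punctured ball we would have $\sha e=\hbar^n\shl$ for some $n$. By Lemma~\ref{le:closed}, applied to both lattices, this would hold on the whole ball. This is impossible, since $\overline\shl$ is not free at the origin.
\end{example}

\section{Bimodules of rank one}\label{se:bimod}

\subsection{Local freeness}
We call an $\sha^\loc$-module \emph{reflexive} if it is locally the kernel of a morphism between free modules of finite rank. Direct summands of such free modules are reflexive. So is the dual $\shq^*=\shHom_{(\sha^\loc)^\op}(\shq,\sha^\loc)$ of a coherent right module $\shq$. We use the same notation for duals of left modules.

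As before, $\sha$ and $\shb$ are $\hbar$-algebras for two complex structures $X$ and $X'$ on the same space.

\begin{theorem}\label{thm:main}
Let $\shp$ be an $(\sha^\loc,\shb^\loc)$-bimodule which is reflexive of rank one over $\sha^\loc$. Then $X'=X$, and $\shp$ is locally free over $\sha^\loc$.
\end{theorem}

\begin{proof}
The statement is local. After clearing denominators, we may assume that there is an exact sequence of $\sha$-modules
\begin{equation}\label{eq:pres}
0\to\shl\to\sha^a\xrightarrow{\varphi}\sha^b\to\shc\to0
\end{equation}
with $\shl^\loc=\shp$. As $\sha^a/\shl$ has no $\hbar$-torsion, $\overline\shl$ embeds in $\sho^a$. Thus $\overline\shl$ is torsion-free of rank one. Its bidual $\overline\shl{}^{\vee\vee}$ over $\sho$ is a line bundle, and it follows that
\begin{equation}\label{eq:end}
\shEnd_\sho(\overline\shl)=\sho.
\end{equation}

\smallskip\noindent
(a) \emph{The lattice $\shl$ is stable under $\shb$.}
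By Lemma~\ref{le:lift}, $\shl$ is locally free of rank one on a dense open subset. If $e$ is a local generator there, the formula $eu=f(u)e$ defines a morphism of $\kk$-algebras $f\colon\shb^\loc\to\sha^\loc$. Lemma~\ref{le:bounded} gives $\shl\shb\subset\shl$ on this open subset, and Lemma~\ref{le:closed} gives it everywhere.

\smallskip\noindent
(b) \emph{For every $x$, the group $\Ext^1_{\sha_x}(\shl_x,\shl_x)$ has no $\hbar$-torsion.}
By (a) and~\eqref{eq:end}, the right action on $\overline\shl$ defines a morphism of $\C$-algebras $\sho'\to\sho$. By Lemma~\ref{le:O}, $X'=X$ and this morphism is the identity. Hence every germ of endomorphism of $\overline\shl$ lifts to an $\sha$-linear endomorphism of $\shl$, given by right multiplication by an element of $\shb$.

Write $R=\sha_x$ and $L=\shl_x$. We have shown that the first arrow is surjective in the exact sequence
\[
\Hom_R(L,L)\to\Hom_R(L,\overline L)\to\Ext^1_R(L,L)\xrightarrow{\hbar}\Ext^1_R(L,L).
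\]
So the last arrow is injective.

\smallskip\noindent
(c) \emph{The lattice $\shl$ is locally free outside a closed analytic subset $S$ of codimension at least three.}
Let $\shc'$ be the quotient of $\shc$ by its $\hbar$-torsion. Let $S$ be the union of the supports of the sheaves
\[
\shExt^3_\sho(\overline{\shc'},\sho)
\quad\text{and}\quad
\shExt^i_\sho(\sho^a/\overline\shl,\sho),\quad 3\leq i\leq\dim X.
\]
For a coherent $\sho$-module, the support of $\shExt^i_\sho(\cdot,\sho)$ has codimension at least $i$. Hence $S$ has codimension at least three.

Let $x\notin S$, keep the notation of (b), and set $C=\shc'_x$. The module $\overline L$ has projective dimension at most one. Lemma~\ref{le:lift} provides a resolution
\begin{equation}\label{eq:res}
0\to R^m\to R^g\to L\to0
\end{equation}
with $R^m$ mapped into $\mathfrak mR^g$. We have to show that $m=0$.

Since $C$ has no $\hbar$-torsion, there is an injection
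\[
\overline{\Ext^3_R(C,R)}\hookrightarrow\Ext^3_R(C,\sho_x)\simeq\Ext^3_{\sho_x}(\overline C,\sho_x)=0.
\]
Thus $\Ext^3_R(C,R)=0$ by Nakayama's lemma. Inverting $\hbar$ in~\eqref{eq:pres}, we obtain
\[
\Ext^1_R(L,R)^\loc\simeq\Ext^3_R(C,R)^\loc=0.
\]
By~\eqref{eq:res}, the functor $\Ext^1_R(L,\cdot)$ is right exact. So $\Ext^1_R(L,L)$ is a quotient of $\Ext^1_R(L,R)^g$, and consists of $\hbar$-torsion elements. By (b), it vanishes. Its quotient
\[
\Ext^1_R(L,L/\mathfrak mL)\simeq(L/\mathfrak mL)^m
\]
then vanishes too. As $L\neq0$, we get $m=0$.

\smallskip\noindent
(d) \emph{The lattice $\shl$ is free at every $x\in S$.}
Choose $c\geq0$ such that $\hbar^c$ kills the $\hbar$-torsion of $\shc_x$. Let $U$ be a polydisc around $x$ on which $\overline\shl{}^{\vee\vee}$ has a generator $u_0$, and set $V=U\setminus S$. By (c), $u_0|_V$ generates $\overline\shl|_V$.

Scheja's theorem~\cite{Sch61} states that $H^q(U;\sho)\isoto H^q(V;\sho)$ for $q\leq\operatorname{codim}S-2$. In our case this gives
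\[
\Gamma(U;\sho)\isoto\Gamma(V;\sho),\qquad H^1(V;\sho)=0.
\]
By the second relation and the exact sequences
\[
0\to\overline\shl\to\shl/\hbar^{n+1}\shl\to\shl/\hbar^n\shl\to0,
\]
$u_0|_V$ lifts to a section $u$ of $\shl/\hbar^{c+1}\shl$ on $V$. By the first relation, the vanishing of $H^1(U;\sho)$ and induction on $n$, sections of $\sha/\hbar^n\sha$ extend uniquely from $V$ to $U$. Hence the image of $u$ in $(\sha/\hbar^{c+1}\sha)^a$ extends to $U$, and the extension is killed by $\varphi$.

Let $t\in\sha_x^a$ represent the germ at $x$ of this extension. Then $\varphi(t)=\hbar^{c+1}w$ for some $w\in\sha_x^b$. The class of $w$ in $\shc_x$ is an $\hbar$-torsion element, so that $\hbar^cw=\varphi(t')$ for some $t'\in\sha^a_x$. Therefore $t-\hbar t'\in\shl_x$. Its reduction is a germ of section of $\overline\shl$ which agrees with $u_0$ outside $S$. It follows that $\overline\shl_x=\overline\shl{}^{\vee\vee}_x$, and $\shl_x$ is free by Lemma~\ref{le:lift}.
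\end{proof}

\subsection{Invertible bimodules}

\begin{corollary}\label{co:inv}
If $\shp$ is an invertible $(\sha^\loc,\shb^\loc)$-bimodule, then $X'=X$ and $\shp$ is locally free of rank one over $\sha^\loc$.
\end{corollary}

\begin{proof}
By Proposition~\ref{pr:morita}~(ii), $\shp$ is reflexive. At a point $x$ where it is free of rank $r$, the domain $\shb^\loc_x$ is isomorphic to the ring of $r\times r$ matrices over $\sha^\loc_x$. Hence $r=1$, and Theorem~\ref{thm:main} applies.
\end{proof}

In the terminology of~\cite{DP15}, the algebra $\sha^\loc$ is thus Picard good. For complete algebras, invertibility need not be assumed.

\begin{corollary}\label{co:refl}
In Theorem~\ref{thm:main}, assume that $\shb$ is complete. Then $(\shb^\loc)^\op\isoto\shEnd_{\sha^\loc}(\shp)$, and $\shp$ is invertible.
\end{corollary}

\begin{proof}
A local free generator $e$ defines $f\colon\shb^\loc\to\sha^\loc$ by $eu=f(u)e$. This is an isomorphism by Lemma~\ref{le:bounded}.
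\end{proof}

As a special case, we obtain an analogue of the Auslander--Buchsbaum theorem on unique factorization.

\begin{corollary}
Let $\sha$ be complete, and let $\shj\subset\sha^\loc$ be a two-sided ideal which is reflexive as a left module. Then locally $\shj=\sha^\loc e=e\sha^\loc$ for some section $e$.
\end{corollary}

\begin{proof}
Near a point $x$ with $\shj_x=0$, take $e=0$. If $\shj_x\neq0$, the lattice in~\eqref{eq:pres} has a non-zero torsion-free reduction, so that $\shj$ has positive rank near $x$. This rank is one, as $\shj$ is a left ideal in a sheaf of Noetherian domains. The proof of Corollary~\ref{co:refl}, with $\shb=\sha$, gives the result.
\end{proof}

\section{Localized algebroids}\label{se:class}

\begin{definition}
An \emph{$\hbar$-algebroid} is a $\kk_0$-algebroid whose sheaves of endomorphisms are $\hbar$-algebras. A \emph{localized algebroid} is a $\kk$-algebroid whose sheaves of endomorphisms are locally of the form $\sha^\loc$, for $\hbar$-algebras $\sha$. It is \emph{complete} if these $\hbar$-algebras are.
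\end{definition}

By Lemma~\ref{le:bounded}, the algebras $\sha$ are determined up to local isomorphism. In particular, a localized algebroid induces a Poisson bracket on $X$, given by $\hbar^{-1}[\cdot,\cdot]$ modulo $\hbar$.

\subsection{Reconstruction}

\begin{theorem}\label{thm:gabriel}
Let $\stka$ and $\stkb$ be localized algebroids on complex manifolds $X$ and $Y$. Every $\kk$-linear equivalence of categories $\Phi\colon\Mod(\stkb)\to\Mod(\stka)$ is induced, up to isomorphism, by a biholomorphism $h\colon X\to Y$ and a $\kk$-linear equivalence $h^{-1}\stkb\approx\stka$.

In particular, two localized algebroids on $X$ have equivalent stacks of modules if and only if they are equivalent.
\end{theorem}

\begin{proof}
We first recover the topological space from the injective objects, following the method of Gabriel~\cite{Gab62}.

\smallskip\noindent
(a) Call an object uniform if it is non-zero and any two non-zero subobjects have non-zero intersection. Let $\shi$ be a uniform injective $\stka$-module. If $U$ and $V$ are disjoint open subsets, then $\shi_U\cap\shi_V=0$. Hence $s(\shi)$ is a single point $x$. The uniform injective modules with $s(\shi)=\{x\}$ are exactly the $i_{x*}E$, for $E$ a uniform injective $\sha^\loc_x$-module.

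As $\sha^\loc_x$ is a Noetherian domain, its injective hull $Q$ is uniform. Moreover, $Q$ has a non-zero morphism to every non-zero injective $\sha^\loc_x$-module. Skyscrapers at distinct points have no non-zero morphisms between them. Therefore two uniform injective $\stka$-modules lie at the same point if and only if some uniform injective module has non-zero morphisms to both. The same holds for $\stkb$, so that $\Phi$ induces a bijection $h\colon X\to Y$.

\smallskip\noindent
(b) A non-zero module over a ring has a simple subquotient, and maps non-trivially to its injective hull. Thus $x\in s(\shm)$ if and only if $\shm$ has a non-zero morphism to a uniform injective module at $x$. This gives
\begin{equation}\label{eq:supp}
s(\Phi(\shm))=h^{-1}(s(\shm))\qquad\text{for }\shm\in\Mod(\stkb).
\end{equation}
For a subset $Z$ of $X$ or of $Y$, choose a uniform injective module $\shi_z$ at each $z\in Z$. Products of sheaves are computed on sections, so that $s(\prod_{z\in Z}\shi_z)$ is the closure of $Z$. Since $\Phi$ preserves products, $h$ is a homeomorphism.

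\smallskip\noindent
(c) By~\eqref{eq:supp} and the description of restrictions in~\S\ref{ss:alg}, $\Phi$ extends to an equivalence of stacks $\stkMod(h^{-1}\stkb)\to\stkMod(\stka)$. By Proposition~\ref{pr:morita}~(i), this is given by an invertible bimodule $\shp$. Apply Corollary~\ref{co:inv} locally, with $X'$ the complex structure transported from $Y$. We find that $h$ is biholomorphic and that $\shp$ is locally free of rank one. We conclude by Proposition~\ref{pr:morita}~(ii) and~(iii). For an equivalence of stacks on $X$, this last step applies with $h$ the identity.
\end{proof}

\subsection{Stacks of twisted modules}

\begin{theorem}\label{thm:twisted}
Let $\stkm$ be a $\kk$-linear stack on $X$. Assume that there are an open cover $\{U_i\}$, $\hbar$-algebras $\sha_i$ on $U_i$, and $\kk$-linear equivalences $\stkm|_{U_i}\approx\stkMod(\sha_i^\loc)$. Then $\stkm\approx\stkMod(\stka)$ for a localized algebroid $\stka$, unique up to equivalence.
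\end{theorem}

\begin{proof}
Given Corollary~\ref{co:inv}, the argument is that of \cite[\S3.4]{DP15}. On $U_i\cap U_j$, the two equivalences differ by the tensor product with an invertible bimodule. By the corollary, this preserves locally free modules of rank one. The objects of $\stkm$ corresponding to such modules thus form a well-defined full substack $\stkc$, and $\stka=\stkc^\op$ is a localized algebroid. The functor $\stkm\to\stkMod(\stka)$ sending $\mu$ to $\shHom_\stkm(\cdot,\mu)|_\stkc$ is an equivalence on each $U_i$, and therefore on $X$. Uniqueness follows from Theorem~\ref{thm:gabriel}.
\end{proof}

\subsection{Morita classes}
Let $\mathrm Q(X)$ be the set of $\kk_0$-linear equivalence classes of $\hbar$-algebroids on $X$. For $n\in H^2(X;\Z)$, let $\kk_n$ be the twisted form of the constant algebroid $\kk_X$ with class $\hbar^n\in H^2(X;\kk^\times)$. For an $\hbar$-algebroid or a localized algebroid $\stka$, let $\Pic(\stka)$ be the group of isomorphism classes of its linear autoequivalences. In the localized case, this is also the group of classes of autoequivalences of the stack $\stkMod(\stka)$, by Corollary~\ref{co:inv}.

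\begin{theorem}\label{thm:class}
The map $(\stka,n)\mapsto\stka^\loc\otimes_\kk\kk_n$ is a bijection from $\mathrm Q(X)\times H^2(X;\Z)$ onto the set of Morita classes of localized algebroids on $X$. Moreover,
\[
\Pic(\stka^\loc\otimes_\kk\kk_n)\simeq\Pic(\stka)\times H^1(X;\Z).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:gabriel}, Morita classes are equivalence classes. We use the description in Appendix~\ref{se:coc}. A localized algebroid is given by a cocycle $(\sha_i^\loc,f_{ij},a_{ijk})$. By Lemma~\ref{le:bounded}, applied to $f_{ij}$ and to its inverse, $f_{ij}$ restricts to an isomorphism $\sha_j\to\sha_i$. By~\eqref{eq:units}, there is a unique factorization $a_{ijk}=\hbar^{n_{ijk}}u_{ijk}$, with $n_{ijk}$ a locally constant integer and $u_{ijk}\in\sha_i^\times$.

The element $\hbar$ is central and is fixed by the $f_{ij}$. Hence~\eqref{eq:coc2} holds if and only if $(n_{ijk})$ is a \v Cech $2$-cocycle and $(\sha_i,f_{ij},u_{ijk})$ is a cocycle defining an $\hbar$-algebroid.

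The same factorization applies to~\eqref{eq:coc1}. An equivalence of localized algebroids thus consists of an equivalence between the two $\hbar$-algebroids and of an integral $1$-cochain whose coboundary is the difference of the two $2$-cocycles. This proves the first assertion. For an autoequivalence the $1$-cochain is a cocycle, and these cocycles add under composition. By~\eqref{eq:coc0}, two autoequivalences are isomorphic if and only if their first components are isomorphic and their cocycles are cohomologous.
\end{proof}

This bijection preserves the local isomorphism type of the algebras. It therefore restricts to DQ-algebroids and their localizations, as stated in the Introduction.

Now let $X$ be symplectic and $\kk=\C((\hbar))$. By \cite{Kon01,PS04}, $X$ carries a canonical localized algebroid $\stkw_X$, given in Darboux charts by the localized Moyal algebra.

\begin{corollary}
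The equivalence classes of $\kk$-linear stacks locally equivalent to $\stkMod(\stkw_X)$ are in bijection with $H^2(X;\kk^\times)$. The group of classes of autoequivalences of each such stack is $H^1(X;\kk^\times)$.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:gabriel} and~\ref{thm:twisted}, we may replace these stacks by algebroids locally equivalent to $\stkw_X$. Let $\sha$ be the Moyal algebra. The center of $\sha^\loc$ is $\kk_X$, and its automorphisms are locally inner. Let us recall the standard argument for the latter fact.

By Lemma~\ref{le:bounded}, an automorphism $f$ on a polydisc preserves $\sha$, and is congruent to the identity modulo $\hbar$. If it is congruent to the identity modulo $\hbar^m$, then $\hbar^{-m}(f-\mathrm{id})$ reduces to a Poisson vector field $\{g,\cdot\}$. Composing $f$ with $\ad(\exp(\hbar^{m-1}g))^{-1}$ increases $m$ by one. The product of the successive units converges $\hbar$-adically on the polydisc, so that $f$ is inner.

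The stack of autoequivalences of $\stkw_X$ is thus that of $\kk^\times$-torsors, and the result follows from Appendix~\ref{se:coc}.
\end{proof}

\subsection{Derived Morita equivalence}
Let $\stka$ and $\stkb$ be localized algebroids on $X$, and $\shk$ a bounded complex of $(\stka,\stkb)$-bimodules. Consider the local conditions
\begin{equation}\label{eq:tilt}
H^i(\shk)\text{ is coherent over }\stka\text{ for all }i,\qquad
\stkb^\op\isoto R\shHom_\stka(\shk,\shk).
\end{equation}
They hold if $\shk$ is a two-sided tilting complex as in~\cite{Ric91}, that is, if it is locally perfect on each side, with derived endomorphism algebra given by the other side.

\begin{theorem}\label{thm:derived}
Assume that $X$ is connected, $\stkb$ is complete, and $\shk$ satisfies~\eqref{eq:tilt}. Then $H^d(\shk)$ has non-zero rank for exactly one $d$, and its bidual $H^d(\shk)^{**}$ over $\stka$ is the bimodule associated with an equivalence $\stkb\approx\stka$.
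\end{theorem}

\begin{proof}
Let $x$ be a point near which all the $H^i(\shk)$ are free. Then $\shk_x\simeq\bigoplus_iH^i(\shk)_x[-i]$ in the derived category of $\sha^\loc_x$-modules. Its derived endomorphism algebra is concentrated in degree zero, where it is a domain. Hence exactly one $H^d(\shk)_x$ is non-zero, and it has rank one. Ranks are constant on $X$, and this proves the first assertion.

Duality over $\stka$ is functorial, so that $H^d(\shk)^{**}$ is an $(\stka,\stkb)$-bimodule. It is reflexive of rank one. We conclude by Theorem~\ref{thm:main}, Corollary~\ref{co:refl} and Proposition~\ref{pr:morita}~(iii).
\end{proof}

The bidual cannot be omitted. The following example is a spherical twist in the sense of~\cite{ST01}.

\begin{example}
Let $\mathfrak g=\mathfrak{sl}_2(\C)$, and let $\sha$ be the DQ-algebra on $\mathfrak g^*$ given by Gutt's star product~\cite{Gut83}, for which $u\star w-w\star u=\hbar[u,w]$ when $u,w\in\mathfrak g$. The Chevalley--Eilenberg complex $\sha\otimes\bigwedge^\bullet\mathfrak g$ reduces modulo $\hbar$ to the Koszul complex of the origin. It is therefore a free resolution of $\sha/\sha\mathfrak g$, which is the skyscraper $\C[[\hbar]]$ at the origin. The algebra $\sha$ acts on this module by a character. Hence $\shj=\sha^\loc\mathfrak g$ is a two-sided ideal, with quotient the skyscraper $\kk$.

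Write $A$ and $J$ for the stalks of $\sha^\loc$ and $\shj$ at the origin. From the resolution, $\Ext^i_A(\kk,A)$ is $\kk$ for $i=3$ and zero otherwise. Likewise, $\Ext^i_A(\kk,\kk)=H^i(\mathfrak g;\kk)$ is $\kk$ for $i=0,3$ and zero otherwise. The map between these groups is onto in the top degree $3$, so that $\Ext^i_A(\kk,J)=0$ for $i\neq1$. It follows that $\Ext^i_A(J,J)=0$ for $i>0$. Moreover $\Hom_A(J,J)=\Hom_A(J,A)=A$.

The same computation holds for right modules, and so $\shj$ is a two-sided tilting complex. It is not locally free, since $\Ext^2_A(J,A)=\kk$. Its bidual is $\sha^\loc$.
\end{example}

\appendix
\section{Cocycles}\label{se:coc}

We recall from \cite{Kas96} and \cite[Appendix~A]{DP15} how algebroids are described on a paracompact space. All data are taken on a sufficiently fine open cover $\{U_i\}$, up to refinement. We write $U_{ij}=U_i\cap U_j$, and so on, and $\ad(a)(b)=aba^{-1}$.

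An algebroid is given by algebras $\sha_i$ on $U_i$, isomorphisms $f_{ij}\colon\sha_j\to\sha_i$ on $U_{ij}$, and units $a_{ijk}\in\sha_i(U_{ijk})$, subject to
\begin{equation}\label{eq:coc2}
f_{ij}f_{jk}=\ad(a_{ijk})f_{ik},\qquad a_{ijk}a_{ikl}=f_{ij}(a_{jkl})a_{ijl}.
\end{equation}
An equivalence with the algebroid given by $(\sha'_i,f'_{ij},a'_{ijk})$ consists of isomorphisms $g_i\colon\sha_i\to\sha_i'$ and units $b_{ij}\in\sha'_i(U_{ij})$, subject to
\begin{equation}\label{eq:coc1}
g_if_{ij}=\ad(b_{ij})f'_{ij}g_j,\qquad g_i(a_{ijk})b_{ik}=b_{ij}f'_{ij}(b_{jk})a'_{ijk}.
\end{equation}
An isomorphism between two equivalences $(g_i,b_{ij})$ and $(g'_i,b'_{ij})$ consists of units $d_i\in\sha'_i(U_i)$, subject to
\begin{equation}\label{eq:coc0}
g'_i=\ad(d_i)g_i,\qquad d_ib_{ij}=b'_{ij}f'_{ij}(d_j).
\end{equation}

Suppose that the autoequivalences of an algebroid form the stack of torsors under a sheaf of abelian groups $G$. Then their isomorphism classes form the group $H^1(X;G)$, and the algebroids locally equivalent to it are classified by $H^2(X;G)$ (see \cite[\S1.2]{DP15}).

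\end{document}
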